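# Ballistic propagation in a one-dimensional discrete nonlinear Schrödinger chain with random nonlinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

The long-time dynamics of a chain with a cubic nonlinearity on every site is studied. The strengths are independent bounded random variables of zero mean, and a finite cluster of arbitrary impurities may be added. It is proved that almost every realization has a positive coupling below which a localized excitation (i) converges to a free wave, (ii) shows neither self-trapping nor cluster-trapping, and (iii) has a mean square displacement asymptotic to a positive multiple of $t^2$. These statements concern the limit of infinite time. If the strengths can be arbitrarily close to zero, the same behavior has positive probability at every coupling. Disorder with a nonzero constant mean is not covered.

## I. INTRODUCTION

A quasiparticle that distorts the lattice around it moves in a potential set by its own density. In the adiabatic approximation its amplitudes obey

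$$i\dot c_m=c_{m+1}+c_{m-1}-\chi_m|c_m|^2c_m,\qquad m\in\mathbb Z. \tag{1}$$

Dunlap, Kenkre and Reineker [1] studied the self-trapping transition at one nonlinear site. Molina and Tsironis [2] observed ballistic motion of the untrapped probability in a random binary alloy. Datta and Kundu [3] found a cluster-trapping transition for several nonlinear sites, and ballistic motion for completely random $\chi_m$. The evidence for ballistic motion in both random models comes from numerical integration over finite times.

The rigorous results on trapping concern strong coupling. There, energy conservation prevents complete spreading [4] and keeps the particle on its initial site [5]. At weak coupling, the standard proofs of free decay on a chain [6,7] need a nonlinearity $|c|^{\beta-1}c$ with $\beta>4$. The cubic term falls outside them for two reasons. In the bulk of the wave the induced potential is of order $1/t$, which is not integrable, and on the line this rules out free asymptotics [8]. At the fronts $m=\pm2t$ of the lattice wave the potential is even larger, of order $t^{-2/3}$. Continuum equations with random nonlinearity have been studied for well-posedness and homogenization [9] and at the mass-critical power [10]. We know of no earlier proof of the ballistic law for Eq. (1) with a random nonlinearity that does not decay in space.

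Here we prove this law for disorder of zero mean. A moving wave averages the signs of the $\chi_m$, and this gains a power of time. The difficulty is that the wave itself depends on the $\chi_m$, so the averaging must hold uniformly over a class of waves that the equation preserves. We obtain the uniformity from matrix concentration. This tool was used for the linear Anderson model by Black, Drogin and Hernández [11], and grouping several factors into one matrix index follows the random tensor method of Deng, Nahmod and Yue [12]. Our deterministic bounds are lattice forms of the usual local smoothing and bilinear estimates [13].

Section II states the results. Section III collects bounds on free waves, Sec. IV treats one time scale, and Sec. V passes to all times. A summary closes the paper.

## II. RANDOM NONLINEAR CHAIN

### A. Results

Let $\chi_m=g\eta_m$ with $g>0$. The $\eta_m$ are independent real random variables with

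$$|\eta_m|\le1,\qquad \sum_m(\mathbb E\eta_m)^2\le M<\infty. \tag{2}$$

Examples are the uniform law on $[-1,1]$ and the symmetric binary alloy, with or without a finite cluster of prescribed impurities.

Write $(Hc)_m=c_{m+1}+c_{m-1}$ and $\hat f(\xi)=\sum_m f_me^{-im\xi}$. The energy and velocity of a free wave are $\omega=2\cos\xi$ and $v=-2\sin\xi$. The $\ell^2$ norm is $\|\cdot\|$, and norms in $\xi$ use $d\xi/2\pi$. Initial states are normalized and supported in $|m|\le n$, with $n$ fixed.

**Theorem.** There are constants $a,C>0$, depending only on $n$ and $M$, and an almost surely positive random variable $g_0$ with $\mathbb P(g_0<g)\le C\exp(-g^{-a})$, such that the following holds for every $g\le g_0$ and every initial state.

(i) There is a normalized $\phi$, with $\hat\phi$ continuous, such that $\|c(t)-e^{-itH}\phi\|\le Ct^{-7/25}$ for $t\ge1$.

(ii) $\sup_m|c_m(t)|\le Ct^{-1/4}$ for $t\ge1$.

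(iii) For every $q>0$,

$$\lim_{t\to\infty}t^{-q}\sum_m|m|^q|c_m(t)|^2=\int|2\sin\xi|^q\,|\hat\phi(\xi)|^2\frac{d\xi}{2\pi}>0.$$

Moreover, $\sup_\xi|\hat\phi-\hat c(0)|\le Cg^a$.

By (ii), every time-averaged site probability is zero. For a single-site excitation, (iii) shows that the speed $\sqrt{\langle m^2\rangle}/t$ converges to $\sqrt2+O(g^a)$.

**Corollary.** Suppose that zero lies in the support of the law of each $\eta_m$. Then for every $g>0$, statements (i)–(iii) hold with positive probability, with $C$ depending on $g$.

The restriction $g\le g_0$ cannot be dropped, by the argument of Ref. [4]. For $c_m(0)=\delta_{m,0}$, the conserved energy $\langle c,Hc\rangle-\frac g2\sum\eta_m|c_m|^4$ equals $-g\eta_0/2$. Since $|\langle c,Hc\rangle|\le2$,

$$\sup_m|c_m(t)|^2\ge\sum_m|c_m(t)|^4\ge|\eta_0|-4/g.$$

Thus almost every realization with $\eta_0\ne0$ has both a freely spreading regime and a trapped regime. For the uniform law and $g>4$, both outcomes have positive probability.

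### B. The estimate on one time scale

Fix

$$s=0.28,\qquad\gamma=0.04,\qquad p=200,\qquad\delta=10^{-4},\qquad L=2n+20.$$

The letters $S$ and $T$ denote powers of two. Let $V_S$ be the space of sequences supported in $|m|\le LS$, and let $\Pi_S$ be the projection onto it. Give $V_S$ the norm

$$\|f\|_S=S^s\|f\|+S^{\gamma+1/p}\|\hat f\|_p .$$

A *piece of size $S$* is an $f\in V_S$ with $\|f\|_S\le1$. Nikolskii's inequality for trigonometric polynomials gives

$$\|f\|\le S^{-s},\qquad\|\hat f\|_\infty\le CS^{-\gamma}. \tag{3}$$

Put $I=[T/2,3T]$ and $\Lambda=\{|m|\le LT\}$. Fix a smooth $\psi$ with $0\le\psi\le1$, supported in $[1/2,3]$ and equal to one on $[1,2]$. For pieces $f_i$ of sizes $S_i\le T$, set $u_i=e^{-itH}f_i$ and

$$D_\tau=\int\psi(t/T)\,e^{-i\tau t}e^{itH}\big(1_\Lambda\,\eta\,u_1\bar u_2u_3\big)\,dt .$$

**Proposition.** There are $\varepsilon>0$ and $T_0(n,M)$ such that, for each $T\ge T_0$, the following holds with probability at least $1-e^{-T^\varepsilon}$. For all pieces and all real $\tau$:

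(A) $\|\Pi_TD_\tau\|\le T^{-s-\delta}(1+\tau^2)^{-1}$, provided that $|\tau|\le\frac12$ or $\max S_i=T$;

(B) $\|\widehat{\Pi_TD_\tau}\|_p\le T^{-\gamma-1/p-\delta}(1+\tau^2)^{-1}$;

(C) $\|u_1u_2u_3\|_{L^2(I\times\mathbb Z)}\le T^{-s-\delta}$.

We call such a scale $T$ *good*.

In Secs. III and IV, $X\lesssim Y$ means $X\le CT^{\kappa\varepsilon}Y$ with $\kappa$ an absolute constant, so logarithms of $T$ are absorbed. We fix $\varepsilon$ so small that the total loss is below $T^{\delta/2}$. A quantity is *negligible* if it decays faster than every power of $T$.

Complex conjugation affects none of the estimates. We therefore omit the bars and label the factors so that $S_1\ge S_2,S_3$.

## III. FREE WAVES IN THE RANDOM MEDIUM

### A. Deterministic bounds

Dispersion is weak at the fronts, where $\omega=0$, and waves are slow at the band edges, where $v=0$. To separate these regions, define a *zone* to be a set of wave numbers on which

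$$\lambda\le\max(|\omega|,T^{-1/3})<2\lambda,\qquad\nu\le\max(|v|,T^{-1/2})<2\nu,$$

with $\lambda=2^jT^{-1/3}$, $\nu=2^kT^{-1/2}$ and $j,k\ge0$. Since $\omega^2+v^2=4$, there are $O(\log T)$ zones. Each consists of $O(1)$ arcs of total length $O(\lambda\nu)$.

**Lemma 1.** Let $P$ be a Fourier multiplier supported in a zone, with $|P|\le1$, and let $u=e^{-itH}Pf$. For $t\in I$ and all $m$,

$$|u|\lesssim(\lambda\nu)^{1/2}\|Pf\|,\qquad\|u(\cdot,m)\|_{L^2(I)}\lesssim\nu^{-1/2}\|Pf\|. \tag{4}$$

If $f\in V_S$ and $P$ has total variation $O(1)$, then

$$|u|\lesssim\big(S/(T\lambda)\big)^{1/2}\|f\|. \tag{5}$$

For any free wave $u'=e^{-itH}f'$,

$$\|uu'\|_{L^2(I\times\mathbb Z)}\lesssim\lambda^{-1/2}\|\hat f\|_\infty\|f'\|. \tag{6}$$

*Proof.* The first bound in (4) is the Cauchy–Schwarz inequality. It implies the second when $\nu=T^{-1/2}$. For larger $\nu$, change variables from $\xi$ to $\omega$ and apply Plancherel's theorem in $t$.

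The kernel of $e^{-itH}P$ is $O((T\lambda)^{-1/2})$. For $\lambda=T^{-1/3}$ this follows from the length of the zone. Otherwise it is van der Corput's lemma, because $|\omega''|=|\omega|\ge\lambda$. Since $\|f\|_{\ell^1}\le CS^{1/2}\|f\|$, we obtain (5).

For $\lambda=T^{-1/3}$, (6) follows from $|u|\lesssim\lambda\|\hat f\|_\infty$. Otherwise take the spatial Fourier transform of $uu'$ at wave number $K$. The phase $\omega(\xi)+\omega(K-\xi)=4\cos(K/2)\cos(\xi-K/2)$ has two arcs of monotonicity, and its derivative is $v(\xi)-v(K-\xi)$. Use Plancherel's theorem in $t$ where this derivative exceeds $1/T$ in modulus, and Cauchy–Schwarz elsewhere. The result is

$$\|uu'\|_{L^2}^2\le C\iint\frac{|P\hat f(\xi)|^2|\hat f'(\xi')|^2}{|v(\xi)-v(\xi')|+1/T}\,d\xi\,d\xi' .$$

On the zone $|dv/d\xi|\ge\lambda$, so the $\xi$ integral is $O(\lambda^{-1}\|\hat f\|_\infty^2\log T)$. ∎

For a piece of size $S$ restricted to a zone, introduce

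$$N=\min\{S^{-s},(\lambda\nu)^{1/2}S^{-\gamma}\},\qquad b=\min\Big\{(\lambda\nu)^{1/2}N,\ \frac{S^{1/2-s}}{(T\lambda)^{1/2}}\Big\},\qquad k=\nu^{-1/2}N .$$

By (3)–(5), these bound respectively the $\ell^2$ norm, the amplitude, and the $L^2(I)$ norm at one site. Weighted geometric means that eliminate $\lambda$ give

$$b\lesssim\min\{T^{-1/4}S^{-0.03},\ T^{-1/3}S^{0.4/3}\},\qquad\text{hence}\qquad bS^{-\gamma}\lesssim T^{-0.285}. \tag{7}$$

For the last inequality, use the first entry when $S\ge T^{1/2}$ and the second otherwise. Next, $k\lesssim\lambda^{1/2}S^{-\gamma}$ and $bk\lesssim N^2$ give

$$bk\lesssim\min\{T^{-1/2}S^{0.18},\ S^{-0.56}\}\lesssim T^{-1/3-0.04}, \tag{8}$$

where the cases divide at $S=T^{2/3}$. Finally, take two such waves and apply (6) to the one with the larger $\lambda$. This gives

$$\|u_iu_j\|_{L^2}\lesssim\max(\nu_i,\nu_j)^{1/2}(S_iS_j)^{-\gamma}. \tag{9}$$

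### B. The random sum

A nonrandom set $\mathcal A\subset L^2(I\times\Lambda)$ has *type* $(X,X')$ if two conditions hold:

- Its members have $L^2$ norm at most $X$.
- It lies in the image of the unit ball of a Hilbert space of dimension at most $T^3$, under a linear map $A$ with $\|A\Psi(\cdot,m)\|_{L^2(I)}\le X'\|\Psi\|$ for every $m$.

**Lemma 2.** Let $\mathcal A$ and $\mathcal B$ have types $(X,X')$ and $(Y,Y')$. With probability at least $1-2T^3\exp(-T^{2\varepsilon}/32)$,

$$\sup_{F\in\mathcal A,\,G\in\mathcal B}\Big|\sum_{m\in\Lambda}\eta_m\int_IFG\,dt\Big|\le CT^\varepsilon(X'Y+XY').$$

*Proof.* Give the first Hilbert space the new squared norm $\|\Psi\|^2+X^{-2}\|A\Psi\|_{L^2}^2$. Then $\mathcal A$ lies in the image of the ball of radius $\sqrt2$. The maps $A_m\Psi=A\Psi(\cdot,m)$ satisfy $\|A_m\|\le X'$ and $\sum A_m^*A_m\le X^2$. Do the same for the complex conjugate of $\mathcal B$, obtaining maps $B_m$.

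It suffices to bound the norm of $\sum\eta_mK_m$, where $K_m=B_m^*A_m$. We have

$$\sum K_m^*K_m\le Y'^2X^2,\qquad\sum K_mK_m^*\le X'^2Y^2 .$$

Let $\sigma=\max(XY',X'Y)$. For $d_1\times d_2$ matrices obeying these bounds and independent centered $\zeta_m\in[-2,2]$, the matrix Hoeffding inequality states that

$$\mathbb P\Big(\big\|\sum\zeta_mK_m\big\|\ge r\sigma\Big)\le(d_1+d_2)e^{-r^2/32}.$$

This is Theorem 1.3 of Ref. [14], applied to the Hermitian dilation. Take $\zeta_m=\eta_m-\mathbb E\eta_m$ and $r=T^\varepsilon$. By (2) and Cauchy–Schwarz, the means contribute at most $M^{1/2}X'Y$. ∎

We apply this lemma to products of two waves. Each bound in (4) and (5) is a bound for a linear map on $V_S$, with the Hilbert norm $\|f\|$ or $\|Pf\|$ (modulo its kernel). The product $u_iu_j$ is linear on the tensor product of two such spaces.

Write a tensor as $\Psi=\sum_re_r\otimes w_r$ with $e_r$ an orthonormal basis, and let $u[f]$ be the wave with data $f$. Then, pointwise,

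$$|A\Psi|^2\le\sum_r|u_i[e_r]|^2\sum_r|u_j[w_r]|^2\lesssim b_i^2\sum_r|u_j[w_r]|^2 .$$

Integration in $t$ shows that we may take $X'\lesssim b_ik_j$. By symmetry we may take

$$X'\lesssim[ij]:=\min(b_ik_j,b_jk_i)\le(b_ik_ib_jk_j)^{1/2}.$$

The same holds for an arbitrary $f\in V_T$ restricted to a zone, with $N=\|Pf\|$, $b=(\lambda\nu)^{1/2}N$ and $k=\nu^{-1/2}N$. In that case $bk\lesssim N^2$.

Now define

$$Q=\sum_{m\in\Lambda}\eta_m\int\psi(t/T)e^{-i\tau t}u_1u_2u_3u_4\,dt .$$

If $u_4$ is the free wave of $f_4\in V_T$, then $Q$ is the pairing of $D_\tau$ with $f_4$. If $u_4$ is the plane wave $e^{-i(m\xi-t\omega(\xi))}$, then $Q=\hat D_\tau(\xi)$. For waves restricted to zones, Lemma 2 gives in these two cases

$$|Q|\lesssim[13]\,\|u_2u_4\|_{L^2}+\|u_1u_3\|_{L^2}\,[24], \tag{10}$$

$$|Q|\lesssim[23]\,T^{1/2}\|P_1f_1\|+\|u_2u_3\|_{L^2}\,\nu_1^{-1/2}\|P_1f_1\|. \tag{11}$$

Here the $L^2$ norms stand for their bounds from (6) or (9).

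For $|\tau|\ge10$, repeated integration by parts in $t$ makes $(1+\tau^2)D_\tau$ negligible. For $|\tau|\le10$, the Lipschitz constants of $Q$ in $\tau$ and $\xi$ are polynomial in $T$, so both parameters may be restricted to polynomially fine grids. Only polynomially many nonrandom sizes, zones and multipliers occur below. By a union bound, all our uses of (10) and (11) are valid simultaneously with probability at least $1-e^{-T^\varepsilon}$. We work on this event.

### C. Waves that meet have nearly equal velocities

Put

$$\theta=T^\varepsilon\max(S_1/T,\,T^{-1/2}).$$

A function of $v$ is *$\theta$-smooth* if its $j$th derivative is $O(\theta^{-j})$ for each $j$.

**Lemma 3.** Suppose $\theta<1$. Multiply two pieces by $\theta$-smooth functions of $v$ whose supports are more than $2\theta$ apart. Then the product of the corresponding free waves is negligible on $I\times\Lambda$.

*Proof.* The ratio $m/t$ is at distance more than $\theta$ from one of the supports. The kernel of that wave has phase $(m-x)\xi-t\omega(\xi)$ with $|x|\le LS_1$. On the support, the derivative of this phase has modulus at least $t\theta-LS_1\ge T\theta/4$. Its higher derivatives are $O(T)$. Each integration by parts therefore gains a factor $O((T\theta^2)^{-1})=O(T^{-2\varepsilon})$. ∎

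The lemma has two consequences.

*Reduction to zones.* Partition $[-2,2]$ by $O(\log T)$ $\theta$-smooth bumps. The length of each bump is comparable to $\theta$ plus its distance from $\{0,\pm2\}$. Discard the triples that are negligible by Lemma 3, and then cut the remaining waves sharply into zones. We are left with a power of $\log T$ triples, all satisfying

$$\lambda_i\le C(\lambda_j+\theta^{1/2}),\qquad\nu_i\le C(\nu_j+\theta),\qquad i,j\in\{1,2,3\}. \tag{12}$$

The multipliers have total variation $O(1)$. For $\theta\ge1$ we only cut into zones, and (12) is automatic.

*Selection by energy.* Suppose $S_1\le T^{1/2}$, and consider $\hat D_\tau(\xi)$ for fixed $\xi$ and $\tau$. Use a $\theta$-smooth partition into bumps of length $O(\theta)$. Only triples with $v_i-v_j=O(\theta)$ contribute. Since $\omega^2=4-v^2$, their values of $|\omega_i|$ differ by $O(\theta^{1/2})$, and by $O(\theta)$ where $|\omega_1|\ge1$.

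The time integral is negligible unless a signed sum of the three $\omega_i$ comes within $\theta$ of $E=\omega(\xi)-\tau$. Hence $|\omega_1|$ is within $O(\theta^{1/2})$ of $|E|$ or $|E|/3$, and within $O(\theta)$ where $|\omega_1|\ge1$. These wave numbers have measure $O(\theta^{1/2})$, because $|v|\ge1$ where $|\omega|\le1$, and the band edges are quadratic.

We may therefore multiply $\hat f_1$ by the sum of the selected bumps before reducing to zones. After this step,

$$\|P_1f_1\|\lesssim T^{-1/8}S_1^{-\gamma}. \tag{13}$$

## IV. NONLINEAR SCATTERING ON ONE TIME SCALE

### A. Two preliminary bounds

For a triple restricted to zones, (7) and (9) give

$$\|u_1u_2u_3\|_{L^2}\lesssim b_2S_1^{-\gamma}\le b_2S_2^{-\gamma}\lesssim T^{-0.285}.$$

This proves (C).

Next, treat $P_1f_1$ as arbitrary, and let the normalized $f_4\in V_T$ be restricted to a zone. Since $\lambda\ge T^{-1/3}$, Eq. (6) gives $\|u_2u_4\|_{L^2}\lesssim T^{1/6}$ and $\|u_1u_3\|_{L^2}\lesssim T^{1/6}\|P_1f_1\|$. By (8), $[24]\lesssim T^{-1/6-0.02}$ and $[13]\lesssim T^{-1/6-0.02}\|P_1f_1\|$. Insert these in (10) and sum over the zones of $f_4$. For each triple of zones and every $\tau$,

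$$\|\Pi_TD_\tau\|\lesssim T^{-0.02}\|P_1f_1\|. \tag{14}$$

### B. Fourier amplitude of the scattered wave

By (8), $[23]\lesssim T^{-1/2}S_1^{0.18}$. By (9) and (12), $\|u_2u_3\|_{L^2}\lesssim(\nu_1+\theta)^{1/2}$. For a triple of zones, (11) thus becomes

$$|\hat D_\tau(\xi)|\lesssim\big(S_1^{0.18}+(\theta/\nu_1)^{1/2}\big)\|P_1f_1\|. \tag{15}$$

The second term is $\lesssim\theta^{1/2}S_1^{-\gamma}$. For the first, use (13) if $S_1\le T^{1/2}$, and $\|P_1f_1\|\le S_1^{-s}$ otherwise. For the original, undecomposed triple we find

$$\|\hat D_\tau\|_\infty\lesssim B:=\begin{cases}S_1^{0.14}\,T^{-1/8},&S_1\le T^{1/2},\\ T^{-\gamma},&S_1>T^{1/2}.\end{cases} \tag{16}$$

The projection $\Pi_T$ costs only the Lebesgue constant $O(\log T)$. If $S_1\le T^{1/2}$, then $B\le T^{-0.055}$. This proves (B) in that case, since $\gamma+1/p=0.045$.

Let $S_1>T^{1/2}$, and consider one triple of zones. If the first term in (15) is the larger, the bound is $S_1^{-0.1}\le T^{-0.05}$, which suffices. Otherwise we interpolate between (14) and (15):

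$$\|\widehat{\Pi_TD_\tau}\|_p\lesssim T^{-0.04/p}(\theta/\nu_1)^{1/2-1/p}\|P_1f_1\|.$$

Hölder's inequality on the zone gives $\|P_1f_1\|\lesssim\nu_1^{1/2-1/p}S_1^{-\gamma-1/p}$. The right side is therefore

$$\lesssim T^{-0.04/p}(S_1/T)^{1/2-1/p}S_1^{-\gamma-1/p}\le T^{-\gamma-1/p-2\delta}.$$

This completes the proof of (B).

### C. Norm of the scattered wave

Fix a small constant $\theta_0$. If $\theta\ge\theta_0$, then $S_1\ge\theta_0T^{1-\varepsilon}$ for large $T$, and (14) gives (A) for every $\tau$. This includes the case $S_1=T$.

Now let $\theta<\theta_0$ and $|\tau|\le\frac12$. Test against a normalized $f_4\in V_T$ restricted to one zone. Call a triple a *front triple* if $\lambda_1,\lambda_2,\lambda_3\le1/50$. In every other triple, (12) bounds all three $\lambda_i$ below by a positive constant, provided $\theta_0$ is small enough.

*Front triples.* If $\nu_4\le1/4$, then $|\omega_4|\ge1.9$. The total time frequency in $Q$ then exceeds one in modulus, so $Q$ is negligible. We may thus assume that all four $\nu_i$ are of order one.

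Label the factors so that $\lambda_3\le\lambda_2$. Equations (6), (9) and (10) give

$$|Q|\lesssim b_3N_1\lambda_2^{-1/2}+b_2S_1^{-\gamma}.$$

The second term is $\lesssim T^{-0.285}$ by (7). If $\lambda_1\le2C\lambda_2$, with $C$ as in (12), the first term is $\lesssim b_3S_1^{-\gamma}$ and obeys the same bound.

Otherwise (12) gives $\lambda_1\lesssim\theta^{1/2}$. From the definition of $b$,

$$b_3\lambda_2^{-1/2}\lesssim\min\big\{\lambda_3^{1/2}S_3^{-\gamma},\ \lambda_3^{-1}T^{-1/2}S_3^{0.22}\big\}\le T^{-1/6}S_1^{0.14/3},$$

where we took the geometric mean with weights $2/3$ and $1/3$. There are two cases:

- If $S_1\ge T^{1/2}$, use $N_1\le S_1^{-0.28}$. The first term is $\lesssim T^{-0.85/3}$.
- If $S_1\le T^{1/2}$, use $N_1\lesssim T^{-1/8}S_1^{-\gamma}$. The first term is $\lesssim T^{-7/24+1/300}$.

Every front triple therefore contributes $\lesssim T^{-0.283}$.

*Other triples.* Here $b_j\lesssim T^{-1/2}S_1^{0.22}$ for $j=2,3$, and $k_1\lesssim S_1^{-\gamma}$. Equation (6) gives $\|u_2u_4\|_{L^2}\lesssim1$ and $\|u_1u_3\|_{L^2}\lesssim S_1^{-s}$. Using $[13]\le b_3k_1$ and $[24]\le b_2k_4$ in (10), we obtain

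$$|Q|\lesssim T^{-0.32}+S_1^{-0.06}\,T^{-1/2}\nu_4^{-1/2}. \tag{17}$$

This suffices when $\nu_4>1/4$.

When $\nu_4\le1/4$, the front triples are negligible, so (17) bounds the whole pairing. By (16) and Cauchy–Schwarz, the whole pairing is also $\lesssim\nu_4^{1/2}B$. The smaller of these two bounds is

$$\lesssim T^{-0.32}+\big(S_1^{-0.06}\,B\,T^{-1/2}\big)^{1/2}\lesssim T^{-0.285},$$

because $S_1^{-0.06}B\le T^{-0.07}$ in both cases of (16).

Summing over zones proves (A), and with it the Proposition. ∎

## V. LONG-TIME DYNAMICS

### A. Induction over time scales

Equation (1) is locally Lipschitz on $\ell^2$ and conserves the norm, so it has a unique global solution. The profile $f(t)=e^{itH}c(t)$ satisfies

$$\dot f=ig\,e^{itH}(\eta|c|^2c).$$

The real potential drops out of the derivative of $\|e^{|m|}c\|^2$. The hopping contributes at most $4\sinh(1)\|e^{|m|}c\|^2$, as one checks first with truncated weights. The same applies to the free flow, so

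$$\|e^{|m|}c(t)\|\le e^{3t+n},\qquad\|e^{|m|}f(t)\|\le e^{6t+n}. \tag{18}$$

**Lemma 4.** Enlarge $T_0(n,M)$ if necessary. Suppose that $T_1\ge T_0$, that every $T\ge T_1$ is good, and that

$$g\le T_1^{\delta/4},\qquad\sup_{t\le T_1}\|f(t)-c(0)\|\le T_1^{-2}. \tag{19}$$

Then there are pieces $h_S$ of size $S$ such that, for every $T\ge T_1$,

$$F_T:=\Pi_{T/2}f(T)=c(0)+\sum_{T_1/2\le S\le T/2}h_S .$$

Moreover, $h(t)=\Pi_Tf(t)-F_T$ is a piece of size $T$ for each $t\in[T,2T]$.

*Proof.* At $T=T_1$ the representation follows from (19), since $\|\cdot\|_S\le CS\|\cdot\|$ on $V_S$. The state $c(0)$ is a bounded multiple of a piece of size one.

Assume the representation at $T$. On $[T,2T]$ the function $h$ satisfies

$$h=R+\mathcal N(h),\qquad\mathcal N(h)(t)=ig\int_T^t\Pi_Te^{it'H}\big(1_\Lambda\eta|u|^2u\big)\,dt', \tag{20}$$

where $u(t)=e^{-itH}(F_T+h(t))$. By (18) and the choice of $L$, both $R$ and $\dot R$ are $O((1+g)Te^{-T})$ in $\ell^2$. We regard $R$ as a given function.

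Let $\mathcal W$ be the Banach space of restrictions to $[T,2T]$ of functions $\int e^{i\tau t}d\mu(\tau)$. Here $\mu$ is a finite measure with values in $(V_T,\|\cdot\|_T)$, and the norm is the infimum of the total variation of $\mu$. This norm dominates $\sup_t\|h(t)\|_T$.

A compactly supported Lipschitz function has an integrable Fourier transform, and $V_T$ has dimension $O(T)$. Hence $\|R\|_{\mathcal W}\le CT^Ce^{-T}$.

Expand $|u|^2u$ into $O(\log^3T)$ trilinear terms. For one term, let $G(t)$ be the integrand of (20) multiplied by $\psi(t/T)$, and let $\tilde G$ be its Fourier transform in time. For $t\in[T,2T]$,

$$\int_T^tG\,dt'=\frac1{2\pi}\int\tilde G(\tau)\,\frac{e^{i\tau t}-e^{i\tau T}}{i\tau}\,d\tau .$$

As a function of $t\in[T,2T]$, the fraction is the Fourier transform of a measure of mass $O(\min(T,1/|\tau|))$. This is clear for $|\tau|\ge1/T$. For smaller $\tau$, multiply it by $\psi(t/T)$ and rescale $t$. We must therefore bound

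$$\int\min(T,1/|\tau|)\,\|\tilde G(\tau)\|_T\,d\tau. \tag{21}$$

Suppose first that the term contains $h$. Then $\tilde G(\tau)$ is a superposition of terms $\Pi_TD_{\tau-\tau_0}$ with $\max S_i=T$, where $\tau_0$ is a signed sum of the frequencies in the measures representing $h$. By (A) and (B), the integral (21) is $O(T^{-\delta}\log T)$ times the product of the norms of the three factors, uniformly in $\tau_0$.

If the term does not contain $h$, then $\tilde G=\Pi_TD_\tau$. The same argument applies, except to the $\ell^2$ part of the norm for $|\tau|>\frac12$. For that part, Cauchy–Schwarz, Plancherel's theorem and (C) give

$$T^s\int_{|\tau|>1/2}\|D_\tau\|\,\frac{d\tau}{|\tau|}\le CT^s\|u_1u_2u_3\|_{L^2}\le CT^{-\delta}.$$

Thus, on the unit ball of $\mathcal W$, both the size and the Lipschitz constant of $\mathcal N$ are at most $CgT^{-\delta}\log^4T$. By (19), this is below $1/4$ when $T_0$ is large. Equation (20) then has a fixed point in the unit ball.

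Equation (20) is also a finite-dimensional Volterra equation with a locally Lipschitz nonlinearity, so its continuous solution is unique. The fixed point is therefore the actual $h$. Setting $h_T=h(2T)$ completes the induction. ∎

### B. Decay and ballistic motion

Under the hypotheses of Lemma 4, define $\phi=c(0)+\sum_Sh_S$. By (3), the Fourier transforms of these terms sum uniformly. Hence $\hat\phi$ is continuous and

$$\|\hat\phi-\hat c(0)\|_\infty\le CT_1^{-\gamma}.$$

For $t\in[T,2T]$ we have $f(t)=F_T+h(t)+O(e^{-T})$, so $\|f(t)-\phi\|\le CT^{-s}$. This is (i), and it shows that $\|\phi\|=1$.

By (7), each piece in each zone has amplitude $\lesssim T^{-0.265}$. There are $O(\log^2T)$ such terms, which proves (ii). For $1\le t\le T_1$, both (i) and (ii) follow from (19), the bound $\|\phi-c(0)\|\le CT_1^{-s}$, and the free decay $O(t^{-1/3})$.

For real $y$,

$$\sum_me^{iym/t}|(e^{-itH}\phi)_m|^2=\int e^{it[\omega(\xi)-\omega(\xi-y/t)]}\,\overline{\hat\phi(\xi)}\,\hat\phi(\xi-y/t)\frac{d\xi}{2\pi}\longrightarrow\int e^{iyv}|\hat\phi|^2\frac{d\xi}{2\pi}.$$

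By (i), the distribution of $m/t$ in the state $c(t)$ has the same weak limit. By (18), the sites $|m|>Lt$ contribute exponentially little to every moment. This gives the limit in (iii), which is positive because $v\ne0$ almost everywhere.

### C. Weak and arbitrary coupling

Let $T_*\ge T_0$ be the least scale from which all scales are good. It is finite almost surely, and $\mathbb P(T_*>T)\le Ce^{-T^\varepsilon}$. Put $g_0=T_*^{-3}$.

For $g\le g_0$, let $T_1$ be the largest power of two with $gT_1^3\le1$. Then $T_1\ge T_*$. Since $\|\dot f\|\le g$, condition (19) holds. Also $T_1^{-\gamma}\le Cg^{\gamma/3}$. The Theorem follows for a sufficiently small $a>0$. ∎

Now let $g$ be arbitrary. Choose $T_1\ge T_0(n,M+1)$ so that $g\le T_1^{\delta/4}$ and the sum of $e^{-T^\varepsilon}$ over all scales $T\ge T_1$ is less than one. Next choose an integer $r$ and a number $\alpha>0$ such that

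$$gT_1\big(\alpha+e^{3T_1+n-r}\big)\le T_1^{-2},\qquad(2r+1)\alpha^2\le1 .$$

Condition on the event that $|\eta_m|\le\alpha$ for all $|m|\le r$, which has positive probability. The conditioned variables are independent and satisfy (2) with $M+1$ in place of $M$. So, with positive conditional probability, every $T\ge T_1$ is good. By (18), $\|\dot f\|\le g(\alpha+e^{3T_1+n-r})$ for $t\le T_1$, which gives (19). Lemma 4 and Sec. V B now prove the Corollary. ∎

## VI. SUMMARY

We have proved that a cubic nonlinearity with independent, bounded, zero-mean strengths acts at weak coupling as a short-range perturbation of the linear chain. For almost every realization a localized excitation becomes a free wave, no probability remains on any site or cluster, and the speed $\sqrt{\langle m^2\rangle}/t$ has a positive limit. No condition is imposed on the initial state at the fronts or the band edges, and a single-site excitation is included. Together with the known energy bound, this establishes distinct spreading and trapped regimes in the infinite random chain.

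The ballistic law observed in Refs. [2,3] is thereby proved for centered disorder, but not in the full generality of those simulations. The strengths in Ref. [3] are positive. A nonzero constant mean leaves a term that does not average out, and our argument does not control it. We also do not treat the radiation that accompanies a trapped state, nor locate the transition. The decay exponents $7/25$ and $1/4$ have not been optimized.
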